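\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\newcommand{\D}{\mathrm{D}}
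\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Jbar}{\overline{\mathcal{J}}}

\title[Intermediate Jacobian fibrations in Beauville--Mukai systems]{Compactified intermediate Jacobian fibrations as closed subfibrations of Beauville--Mukai systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic fourfold that contains a plane or, more generally, has an associated twisted K3 surface. We embed every hyperk\"ahler compactification of its intermediate Jacobian fibration as a closed Lagrangian subfibration of a smooth projective Beauville--Mukai system. This follows from a general criterion: a Lagrangian fibration of a projective hyperk\"ahler manifold embeds symplectically in a Beauville--Mukai system on a K3 surface if and only if an algebraic correspondence relates the two holomorphic $2$-forms.
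\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The best understood Lagrangian fibrations are the \textit{Beauville--Mukai systems} \cite{Muk,Bea}. Given a polarized K3 surface $(S,H)$, these are the moduli spaces $M=M_H(0,L,\chi)$ of semistable one-dimensional sheaves on $S$ with determinant $L$ and Euler characteristic $\chi$, fibred over $|L|$ by the support morphism. The stable locus carries a symplectic form $\sigma_M$. For $L$ ample and $\chi=1$, all the sheaves are stable and $M$ is a projective hyperk\"ahler manifold of K3$^{[n]}$-type \cite{Yos}.

Cubic fourfolds provide fibrations of another deformation type. The intermediate Jacobians of the smooth hyperplane sections of a smooth cubic $X\subset\PP^5$ form a Lagrangian fibration $\cJ$ over an open subset of $(\PP^5)^\vee$ \cite{DM}. It has a hyperk\"ahler compactification $\Jbar\to(\PP^5)^\vee$ of OG10-type, by Laza--Sacc\`a--Voisin \cite{LSV} for general $X$ and by Sacc\`a \cite{Sac} for all $X$.

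Mattei \cite[Theorem 4.2]{Mattei} found a relation between the two constructions. For a general cubic containing a plane, and over a dense open subset of $(\PP^5)^\vee$, he constructed a quasi-finite map of fibrations from $\cJ$ onto a symplectic subvariety of the singular space $M_H(0,5H,-10)$, where $(S,H)$ is the associated K3 surface of degree $2$.

We show that, if one allows other Beauville--Mukai systems, the finite cover, the open subset and the generality assumption can all be removed, and the plane is not needed either. Let $\mathscr C_d$ be the Hassett divisor of special cubics of discriminant $d$ \cite{Has}. The cubics with an associated twisted K3 surface \cite{Huy} are those lying on some $\mathscr C_d$ such that
\begin{equation}\label{CondTwisted}
\text{every prime } p\equiv 2 \ (\mathrm{mod}\ 3) \text{ has even exponent in } d/2. \tag{$**'$}
\end{equation}
The first values are $d=8,14,18,24,26,32,38,42$, and $\mathscr C_8$ consists of the cubics containing a plane.

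\begin{theorem*}[see Theorem \ref{ThmCubic}]
Let $X\in\mathscr C_d$ be any smooth cubic fourfold, with $d$ satisfying \eqref{CondTwisted}, and let $\Jbar\to(\PP^5)^\vee$ be any projective hyperk\"ahler compactification of $\cJ$. There is a projective K3 surface $S$ such that, for every polarization $H$ and all $m\gg0$, there is a commutative diagram
\begin{center}
\begin{tikzcd}
\Jbar \ar[r,hook,"f"] \ar[d] & M=M_H(0,mH,1) \ar[d] \\
(\PP^5)^\vee \ar[r,hook,"i"] & {|}mH{|}
\end{tikzcd}
\end{center}
in which
\begin{enumerate}[label=(\roman*)]
\item both columns are Lagrangian fibrations of projective hyperk\"ahler manifolds,
\item $f$ and $i$ are closed immersions,
\item $f^*\sigma_M$ is a symplectic form on $\Jbar$.
\end{enumerate}
On the other hand, suppose that $X$ is not special, or is very general in a divisor $\mathscr C_d$ for which \eqref{CondTwisted} fails. Then every rational map $f$ from $\cJ$ to the stable locus of a Beauville--Mukai system satisfies $f^*\sigma_M=0$.
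\end{theorem*}

Thus the list of discriminants is optimal, even for the weaker conclusion of \cite{Mattei}. The theorem comes from a criterion that holds for every projective Lagrangian fibration, with no assumption on the deformation type, on the singular fibres, or on the existence of a section.

\begin{theorem*}[= Theorem \ref{ThmGeneral}]
Let $\pi\colon Y\to B$ be a Lagrangian fibration of a projective hyperk\"ahler manifold and let $(S,H)$ be a polarized K3 surface. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some algebraic cycle on $Y\times S$ induces a non-zero map $H^{2,0}(S)\to H^{2,0}(Y)$.
\item Some rational map from $Y$ to the stable locus of a Beauville--Mukai system on $S$ pulls $\sigma_M$ back to a non-zero form.
\item For all $m\gg0$ and all $\chi$, the fibration $\pi$ is a closed symplectic subfibration of $M_H(0,mH,\chi)\to|mH|$.
\item Over a dense open subset of $B$, the fibration $\pi$ is a symplectic subfibration of the relative Picard variety of the normalizations of a family of integral nodal curves on $S$.
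\end{enumerate}
\end{theorem*}

The ambient fibrations in (d) are those constructed over Severi varieties in \cite[\S 3.1]{Mattei}. Statement (c) may be compared with the embedding theorem of Gromov and Tischler for integral symplectic forms on real manifolds \cite{Tis}.

Here is the idea for (c). We first move the cycle in (a) until, over each fibre of $\pi$, it sweeps out only a curve in $S$. We then replace it by a flat family of pure sheaves on curves that induces a non-zero $2$-form. Finally, a general extension by a line bundle on one further curve makes all these sheaves stable and pairwise non-isomorphic.

Several tools are borrowed. Forms induced by families of $0$-cycles go back to Mumford \cite{Mum}, and moving cycles by means of degeneracy loci goes back to Kleiman \cite{Kle}. Using a theta divisor to invert the restriction to a curve is classical for abelian varieties; for related uses on Lagrangian fibrations see \cite{Voi22,ACLS}. Proposition \ref{PropSheaf} is modelled on the Cohen--Macaulay approximations of Auslander and Buchweitz \cite{AB}.

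\begin{remark}
For a general cubic containing a plane, $S$ can be taken to be the surface used in \cite{Mattei}. Our map $f$ is, however, a different map, and the integer $m$ is not explicit.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{SecCycles} contains the preliminaries and the construction of the cycle. The general criterion is proved in \S \ref{SecEmbedding}. The theorem on cubic fourfolds is stated in full in \S \ref{SecCubic} and proved in \S \ref{SecProofCubic}. What remains open is explained in \S \ref{SecQuestions}.

\section{Two-forms and families of cycles}\label{SecCycles}

We work over $\CC$. Throughout, $S$ is a projective K3 surface with symplectic form $\omega$ and ample line bundle $H$. Moreover, $Y$ is a projective hyperk\"ahler manifold of dimension $2n$ with symplectic form $\sigma$, and $\pi\colon Y\to B$ is a Lagrangian fibration onto a normal projective variety of dimension $n$. By Matsushita \cite{Mat99,Mat00}, all fibres $Y_b$ have dimension $n$, and the smooth ones are Lagrangian abelian varieties.

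\subsection{General results}

Let $T$ be a smooth quasi-projective variety and $Z\in\CH^2(T\times S)_\QQ$. The class of $Z$ in Hodge cohomology defines a form
$$Z^*\omega\coloneqq p_{T*}([Z]\cup p_S^*\omega)\in H^0(T,\Omega^2_T),$$
compatibly with pullback in $T$. Near a general point of $T$, a representative of $Z$ is a combination $\sum n_jz_j$ of graphs of holomorphic maps to $S$, and $Z^*\omega=\sum n_jz_j^*\omega$. Since $\Pic(T\times S)=\Pic(T)\oplus\Pic(S)$, it follows that $Z^*\omega=0$ when $Z$ is a product of two divisor classes.

For $\cE\in\D^b(T\times S)$, set
$$\theta(\cE)\coloneqq\ch_2(\cE)^*\omega=-c_2(\cE)^*\omega.$$
This form is additive in exact triangles and is unchanged when $\cE$ is twisted by a line bundle. It vanishes for objects pulled back from $S$ and for line bundles. Hence it also vanishes for restrictions of line bundles to divisors and to complete intersections of two divisors. If $Z$ is a subvariety of codimension $2$, then $\theta(\cO_Z)=Z^*\omega$.

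For a pure one-dimensional sheaf $G$ on $S$ we write $\deg G=c_1(G)\cdot H$ and $\mu(G)=\chi(G)/\deg G$. Stability refers to $\mu$. Let $M=M_H(0,L,\chi)$, let $M^s$ be its stable locus, and let $\Supp\colon M\to|L|$ be the Fitting support morphism. By the description of Mukai's form in terms of the Atiyah class \cite[\S\S 10.3--10.4]{HL}, we can normalize $\sigma_M$ so that
\begin{equation}\label{EqMukai}
f^*\sigma_M=\theta(\cE)
\end{equation}
for every flat family $\cE$ of stable sheaves with classifying map $f\colon T\to M^s$.

We say that $Y$ is \textit{related to} $S$ if $Z^*\omega\neq0$ for some $Z\in\CH^2(Y\times S)_\QQ$.

\begin{lemma}\label{LemNecessary}
Let $Y^\circ\subset Y$ be a dense open subset and let $f\colon Y^\circ\to M^s$ be a morphism with $f^*\sigma_M\neq0$. Then $Y$ is related to $S$, and $f^*\sigma_M\in\CC^*\sigma$.
\end{lemma}

\begin{proof}
There is a quasi-universal family on $M^s\times S$ \cite[\S 4.6]{HL}. Pull it back to $Y^\circ\times S$ and extend it to a coherent sheaf $\cE$ on $Y\times S$. \'Etale locally on $Y^\circ$, it is a sum of $\rho>0$ copies of a family inducing $f$. By \eqref{EqMukai}, the form $\theta(\cE)\in H^0(Y,\Omega^2_Y)=\CC\sigma$ restricts to $\rho f^*\sigma_M$.
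\end{proof}

\subsection{General sections}

A space of sections of a vector bundle $E$ \textit{separates $l$ points} if it surjects onto $E(v_1)\oplus\dots\oplus E(v_l)$ for all distinct points $v_1,\dots,v_l$. If $E$ is generated by finitely many sections, its twist by $l-1$ very ample line bundles has a finite-dimensional space of sections with this property.

\begin{lemma}\label{LemGeneral}
Let $V\to T$ be a morphism of quasi-projective varieties with fibres of dimension at most $e$. Let $E$ be a vector bundle on $V$, and let $\Delta\subset E$ be a closed subset of codimension at least $c$ in every fibre of $E$, where $c\leq e$. Let $\Lambda$ be a finite-dimensional space of sections separating $\dim T+1$ points. Then, for general $s\in\Lambda$, all fibres of $s^{-1}(\Delta)\to T$ have dimension at most $e-c$.
\end{lemma}

\begin{proof}
Put $l=\dim T+1$. The $l$-tuples of distinct points in a common fibre form a set of dimension at most $\dim T+le$. For a given tuple, lying in $s^{-1}(\Delta)$ is a condition of codimension at least $lc$ on $s$. So for general $s$ the tuples in $s^{-1}(\Delta)$ form a set of dimension at most $\dim T+l(e-c)<l(e-c+1)$. This excludes a fibre of dimension greater than $e-c$.
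\end{proof}

By a \textit{family of curves} over $B$ we mean an effective Cartier divisor $\cC\subset B\times S$ containing no fibre $\{b\}\times S$. It is flat over $B$ and defines a morphism from $B$ to a linear system. We call it \textit{reduced} if its components have multiplicity one. As every component dominates $B$, this means that its general fibre is reduced.

\begin{lemma}\label{LemCurves}
Let $\Sigma\subset B\times S$ be a closed subscheme whose fibres over $B$ have dimension at most $1$. If $\Sigma$ is reduced or has codimension at least $2$, it lies in a reduced family of curves. In the second case, the family can be chosen to have no component in common with a given divisor.
\end{lemma}

\begin{proof}
Take a general section of a sufficiently ample twist of $\cI_\Sigma$. By Lemma \ref{LemGeneral} applied to $(B\times S)\setminus\Sigma\to B$, its divisor contains no fibre. Since the twisted ideal is globally generated, the other assertions follow from Bertini's theorem.
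\end{proof}

\begin{lemma}\label{LemTransverse}
Fix $L\in\Pic(S)$ and positive integers $\ell,k,N$. For all $a\gg0$, there is a closed subset of $|L+aH|$ of codimension greater than $N$ such that every curve outside it meets every integral curve $G\subset S$ with $G\cdot H\leq\ell$ in a finite set of at least $k$ points.
\end{lemma}

\begin{proof}
The curves $G$ are parametrized by a scheme of finite type, of dimension at most $h$ say. For $a\gg0$, the sections of $L+aH$ separate $\rho=N+h+k+1$ points. Fix $G$, with normalization $G^\nu$. The pullbacks to $G^\nu$ of these sections form a vector space of dimension at least $\rho$.

The effective divisors of a given degree on $G^\nu$ whose image in $G$ has fewer than $k$ points form a set of dimension at most $k-1$. The corresponding sections, together with $0$, form a set of dimension at most $k$. Hence the sections on $S$ that are bad for $G$ have codimension at least $\rho-k$. Letting $G$ vary gives a constructible set of codimension at least $\rho-k-h>N$, and we take its closure.
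\end{proof}

\subsection{Cycles along a Lagrangian fibration}\label{SecVertical}

Let $U\subset B$ be a smooth dense open subset over which $\pi$ is smooth. We shrink $U$ whenever convenient. For $x,y$ in the same fibre, the point $2y-x$ does not depend on the choice of an origin. This gives a morphism $Y_U\times_UY_U\to Y_U$.

Fix a very ample line bundle $\cO_Y(1)$, and let $P\to U$ be the relative Picard scheme of line bundles on the fibres that are algebraically equivalent to $\cO_Y(1)$. Define
\begin{equation}\label{EqPhi}
\phi\colon Y_U\to P,\qquad \phi(y)=(x\mapsto 2y-x)^*\cO_{Y_{\pi(y)}}(1).
\end{equation}
On each fibre, $\phi$ is a translate of $-2$ times the polarization isogeny. Thus $\phi$ is finite and \'etale.

We also recall that, for a non-constant map $u\colon\Gamma\to A$ from a smooth connected projective curve to an abelian variety,
\begin{equation}\label{EqNonzero}
\text{the composition }\Pic^0(A)\xrightarrow{u^*}\Pic^0(\Gamma)\xrightarrow{u_*}A\text{ is non-zero.}
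\end{equation}
Indeed, $u_*$ and $u^*$ are dual up to sign, and the principal polarization of $\Pic^0(\Gamma)$ restricts to a polarization on the image of $u^*$.

\begin{lemma}\label{LemVertical}
Let $z_1,\dots,z_e\colon\Omega\to Y_U$ be holomorphic maps over $U$, defined on an analytic open subset $\Omega\subset Y_U$. Assume that, for some $b$ and some origin on $Y_b$, the sum $z_1+\dots+z_e\colon\Omega\cap Y_b\to Y_b$ is not locally constant. Then $\sum z_j^*\sigma+\pi^*\beta\neq0$ for every $2$-form $\beta$ on $U$.
\end{lemma}

\begin{proof}
Identify all tangent spaces of $Y_b$ with $\mathfrak t=H^0(Y_b,T_{Y_b})$. As $Y_b$ is Lagrangian, contraction of $\sigma$ with $v\in\mathfrak t$ gives a section of the trivial conormal bundle of $Y_b$, that is, an element $\kappa(v)\in T_b^\vee B$. The map $\kappa$ is an isomorphism. For $y\in\Omega\cap Y_b$, $v\in\mathfrak t$ and $w\in T_yY$, we get
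$$\Big(\sum z_j^*\sigma+\pi^*\beta\Big)(v,w)=\Big\langle\kappa\Big(\sum dz_j(v)\Big),d\pi(w)\Big\rangle.$$
By assumption, this is non-zero for suitable $y$, $v$ and $w$.
\end{proof}

\begin{proposition}\label{PropCycle}
Assume that $Y$ is related to $S$. Then there are a reduced family of curves $\cC\subset B\times S$ and a subvariety $Z\subset Y\times S$ of codimension $2$ such that $Z\subset Y\times_B\cC$ and $Z^*\omega\neq0$.
\end{proposition}

\begin{proof}
\textbf{First step: a cycle finite over $Y$.} Some subvariety of codimension $2$ induces a non-zero form. A finite locally free resolution of its structure sheaf contains a vector bundle $E_0$ with
\begin{equation}\label{EqE0}
c_2(E_0)^*\omega=c_0\sigma,\qquad c_0\neq0.
\end{equation}
Its rank $r_0$ is at least $2$. Apply Lemma \ref{LemGeneral} to $Y\times S\to Y$ with $c=e=2$. It shows that the locus where $r_0-1$ general sections of a sufficiently ample twist of $E_0$ are dependent is finite over $Y$. This locus has the expected codimension, so its cycle $Z_0$ represents the second Chern class of the twist. Hence $Z_0^*\omega=c_0\sigma$.

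\textbf{Second step: the curves.} Let $\Gamma\subset Y$ be a general intersection of $n-1$ divisors of high degree. By Lemma \ref{LemGeneral}, all fibres of $\Gamma\to B$ have dimension at most $1$. After shrinking $U$, the map $\Gamma_U\to U$ is a smooth family of connected curves. Since $Z_0$ is finite over $Y$, the closed set
$$\Sigma\coloneqq(\pi\times\Id_S)\big(|Z_0|\cap(\Gamma\times S)\big)\subset B\times S$$
has fibres of dimension at most $1$ over $B$. By Lemma \ref{LemCurves}, it lies in a reduced family of curves $\cC$.

\textbf{Third step: the cycle.} Choose $\Theta\in|\cO_Y(1)|$ and shrink $U$ so that $\Theta$ contains no fibre over $U$. Let $R\subset Y_U\times_U\Gamma_U$ be the pullback of $\Theta$ by $(y,\gamma)\mapsto2y-\gamma$. For general $y\in Y_b$, its fibre $R_y$ is an effective divisor on $\Gamma_b$ in the class $\phi(y)|_{\Gamma_b}$. Near a general point of $Y$, write $R_y=\sum[z_j(y)]$ with $z_j$ holomorphic. By \eqref{EqNonzero}, the sum of the points $z_j(y)$ in $Y_b$ is a translate of a non-zero endomorphism evaluated at $y$. So $\sum z_j^*\sigma\neq0$ by Lemma \ref{LemVertical}.

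Over a dense open subset $Y^\circ\subset Y$, the components of $R$ are finite and \'etale. Pull $Z_0$ back to these components along their maps to $\Gamma\subset Y$, which is possible at the level of cycles because $Z_0$ is finite over $Y$. Then push forward to $Y^\circ\times S$. We obtain the cycle $Z_1$ with fibres $Z_1(y)=\sum_jZ_0(z_j(y))$. It is supported on $Y^\circ\times_B\Sigma$, and
$$Z_1^*\omega=\sum z_j^*(Z_0^*\omega)=c_0\sum z_j^*\sigma\neq0.$$
We take for $Z$ the closure of a suitable component of $Z_1$.
\end{proof}

\section{Lagrangian subfibrations of Beauville--Mukai systems}\label{SecEmbedding}

Let $B'\subset B$ be a dense open subset. An \textit{embedding over $B'$} of $\pi$ in $M=M_H(0,L,\chi)$ is a pair of locally closed immersions $f\colon Y_{B'}\to M^s$ and $i\colon B'\to|L|$ such that
$$\Supp\circ f=i\circ\pi\qquad\text{and}\qquad f^*\sigma_M\in\CC^*\sigma.$$
When $B'=B$, both $f\colon Y\to M$ and $i$ are closed immersions.

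\begin{theorem}\label{ThmGeneral}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $Y$ is related to $S$.
\item There is a rational map $f$ from $Y$ to the stable locus of some $M=M_H(0,L,\chi)$ with $f^*\sigma_M\neq0$.
\item There is $m_0$ such that, for all $m\geq m_0$ and all $\chi\in\ZZ$, the fibration $\pi$ has an embedding over $B$ in $M_H(0,mH,\chi)$ for which the general curve $i(b)$ is reduced.
\item Over some dense open subset of $B$, the fibration $\pi$ has an embedding in some $M_H(0,L,\chi)$ for which every $i(b)$ is an integral nodal curve and every $f(y)$ is the direct image of a line bundle on its normalization.
\end{enumerate}
\end{theorem}

Each of (c) and (d) implies (b), and (b) implies (a) by Lemma \ref{LemNecessary}. For the rest of this section we assume (a).

\subsection{A flat family of pure sheaves}

The cycle of Proposition \ref{PropCycle} gives a divisor on the curve $\cC_{\pi(y)}$ for general $y$. We need sheaves for all $y$, including the points of singular fibres, and this requires adding components to the curves.

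\begin{proposition}\label{PropSheaf}
There is an exact sequence $0\to\cV_1\to\cV_0\to\cF\to0$ on $Y\times S$, with $\cV_0$ and $\cV_1$ vector bundles of the same rank, such that $\theta(\cF)\neq0$ and the divisor of $\det(\cV_1\to\cV_0)$ is the pullback of a reduced family of curves over $B$. In particular, $\cF$ is flat over $Y$ and every $\cF_y$ is pure of dimension one.
\end{proposition}

\begin{proof}
The last sentence follows from the first, because $\cV_1\to\cV_0$ is then injective on every $\{y\}\times S$.

Take $\cC$ and $Z$ as in Proposition \ref{PropCycle}, and put $W=Y\times_B\cC$. This is a divisor in the smooth variety $Y\times S$, so it is Gorenstein. As $\cC$ is reduced, we can choose a section $g$ of an ample line bundle $\cN$ on $B\times S$ that vanishes wherever $\cC\to B$ is not smooth, but on no component of $\cC$. Since $\pi$ is equidimensional,
$$\Sigma_k\coloneqq W\cap\{g^k=0\}$$
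is a complete intersection of codimension $2$ in $Y\times S$. The complement $W^\circ=W\setminus\Sigma_1$ is smooth over $Y$, hence smooth. It is also projective over the affine scheme $\cC\setminus\{g=0\}$.

Call a sheaf \textit{elementary} if it has the form $(\cA|_{\Sigma_k})^{\oplus r}$ with $\cA\in\Pic(Y\times S)$. Such sheaves have $\theta=0$. Let $\DD=R\mathcal Hom_W(-,\omega_W)$ be the duality functor of $\D^b(W)$. Under pushforward to $Y\times S$ it becomes $(-)^\vee[1]$, where $(-)^\vee$ is the derived dual. If $\cT$ is elementary, then $\DD\cT=\cT'[-1]$ with $\cT'$ elementary.

For $p\geq1$, consider the following condition on $\cG\in\D^b(W)$:
\begin{equation*}
\cG\in\D^{\leq0},\qquad\DD\cG\in\D^{\leq p},\qquad\cG|_{W^\circ}\text{ is a line bundle},\qquad\theta(\cG)\neq0.\tag{$*_p$}
\end{equation*}
The ideal sheaf of $Z$ in $W$ satisfies $(*_p)$ for some $p$. Indeed, it is invertible on the smooth scheme $W^\circ$, and its form is $-Z^*\omega$.

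\textbf{First step.} We claim that if $\cG$ satisfies $(*_p)$, then there are an elementary sheaf $\cT$ and a morphism
$$\alpha\colon\cT[-p]\to\DD\cG$$
that is surjective on the cohomology sheaves $\mathcal H^p$.

Let $\cA$ be a high power of an ample line bundle on $Y\times S$. By Serre's theorems, $\HH^p(W,\DD\cG\otimes\cA)=H^0(W,\mathcal H^p(\DD\cG)\otimes\cA)$, and this space generates $\mathcal H^p(\DD\cG)\otimes\cA$. This gives a morphism $(\cA^{-1}|_W)^{\oplus r}[-p]\to\DD\cG$ that is surjective on $\mathcal H^p$. On the other hand,
$$\varinjlim_k\HH^p(W,\DD\cG\otimes\cA\otimes\cN^k)=H^p(W^\circ,\DD\cG\otimes\cA)=0,$$
where the transition maps are multiplication by $g$. The vanishing holds because $p\geq1$, the complex $\DD\cG|_{W^\circ}$ is a sheaf, and $W^\circ$ is projective over an affine scheme. Therefore our morphism is killed by some $g^k$. It then factors through $(\cA^{-1}|_{\Sigma_k})^{\oplus r}[-p]$, as claimed.

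\textbf{Second step.} Suppose that $p\geq2$. The dual of $\alpha$ is a morphism $\cG\to\cT'[p-1]$, which gives a triangle
$$\cT'[p-2]\to\cG'\to\cG\to\cT'[p-1].$$
Then $\cG'\in\D^{\leq0}$ and $\DD\cG'\simeq\Cone(\alpha)\in\D^{\leq p-1}$. Neither the restriction to $W^\circ$ nor the form $\theta$ has changed, so $\cG'$ satisfies $(*_{p-1})$. By induction, we may assume that $\cG$ satisfies $(*_1)$.

\textbf{Third step.} For $p=1$, the dual of $\alpha$ is a morphism $\cG\to\cT'=(\cA'|_{\Sigma_k})^{\oplus r}$. By Lemma \ref{LemCurves}, there are families of curves $\cC_1,\dots,\cC_r$ containing the scheme $\cC\cap\{g^k=0\}$ such that $\cC+\sum\cC_j$ is reduced. Put $W_j=Y\times_B\cC_j$ and $\cK=\bigoplus_j\cA'|_{W_j}$. Restriction gives a surjection $\cK\to\cT'$. Define $\cF\in\D^b(Y\times S)$ by the triangle
$$\cF\to\cG\oplus\cK\to\cT'\to\cF[1].$$
Then $\theta(\cF)=\theta(\cG)\neq0$. The surjectivity of $\cK\to\cT'$ gives $\cF\in\D^{\leq0}$. As $\cK^\vee[1]$ is a sheaf and $\alpha$ is surjective on $\mathcal H^1$, we also have
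$$\cF^\vee[1]\simeq\Cone\big(\cT[-1]\to\DD\cG\oplus\cK^\vee[1]\big)\in\D^{\leq0}.$$
So the derived fibre of $\cF$ at each closed point lives in degrees $-1$ and $0$. Hence $\cF$ is represented by a complex of vector bundles $\cV_1\to\cV_0$ in these degrees.

Away from $\Sigma_1$, the object $\cF$ is a direct sum of line bundles on $W,W_1,\dots,W_r$. Thus $\cV_1\to\cV_0$ is generically an isomorphism, and so it is injective. The divisor of its determinant equals $W+\sum W_j$ away from a subset of codimension $2$, hence everywhere.
\end{proof}

\subsection{The closed subfibration}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}, (a)$\Rightarrow$(c)]
Let $\cF^0$ be the family given by Proposition \ref{PropSheaf}, and let $i_0\colon B\to|L|$ be the morphism defined by its supports.

\textbf{First step: embedding the base.} Fix an embedding $B\subset\PP^N$. For $a\gg0$, choose a general linear embedding $\PP^N\subset|aH-L|$. By Lemma \ref{LemTransverse}, no member of $\PP^N$ has a component in common with any member of $|L|$. Moreover, the general point of $B$ corresponds to a smooth curve.

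The addition map $|L|\times\PP^N\to|aH|$ is a closed immersion. Indeed, $C+C'=C_1+C_1'$ forces $C'\leq C_1'$, so the map is injective. If $s,t$ are equations of $C,C'$ and $\dot st+s\dot t\in\CC st$, then $t$ divides $\dot t$. This gives $\dot t\in\CC t$ and $\dot s\in\CC s$, so the differential is injective too.

Let $\cC'\subset B\times S$ be the family of curves given by $B\subset\PP^N$, and put $\cF^1=\cF^0\oplus\cO_{Y\times_B\cC'}$. Its supports define a closed immersion $i_1\colon B\to|aH|$, and the general curve $i_1(b)$ is reduced.

\textbf{Second step: numerical choices.} Choose a smooth connected curve $D_1\in|a_1H|$ with $a_1>a$. It is not a component of any member of $|aH|$. For $t\gg0$, the family
$$\cF\coloneqq(\cF^1\oplus\cO_{Y\times D_1})\otimes\cO_S(-tH)$$
satisfies $H^0(S,\cF_y)=0$ for all $y$. This follows from Serre duality and Serre vanishing, applied to a two-term locally free resolution. Write $\cF=\cF'\oplus(\cO_Y\boxtimes\lambda_1)$, where $\lambda_1=\cO_{D_1}(-tH)$, and set
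$$\ell=\deg\cF_y,\qquad\chi_0=\chi(\cF_y)\leq0,\qquad c=\ell-\chi_0+1.$$
Every subsheaf of $\cF_y$ has Euler characteristic at most $0$, so every quotient has Euler characteristic at least $\chi_0$.

Let $\cQ$ be the scheme of pairs $(y,Q)$, where $Q$ is a non-zero pure one-dimensional quotient of $\cF_y$ with $\chi(Q)\leq\ell$. Only finitely many Hilbert polynomials occur, so $\cQ$ is open in a finite union of relative Quot schemes. Put $q=\dim\cQ$.

By Lemma \ref{LemTransverse}, there is $m_0$ such that, for each $m\geq m_0$, some smooth connected curve $D\in|(m-a-a_1)H|$ meets every integral curve of degree at most $\ell$ in a finite set of at least
$$\max(c+q,\ 4n+2)$$
points. Fix $m$ and $D$. Twisting by $H$ preserves stability and adds $mH^2$ to the Euler characteristic of a sheaf with determinant $mH$. So it suffices to treat the case $0<\chi\leq mH^2$. Choose a line bundle $\lambda$ on $D$ with $\chi(\lambda)=\chi-\chi_0$.

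\textbf{Third step: the extension.} Let $G$ be a pure one-dimensional sheaf of degree at most $\ell$. A local equation of $D$ is not a zero divisor on $G$, so the only non-zero local Ext sheaf is $\mathcal Ext^1(\lambda,G)=G|_D\otimes\lambda^{-1}(D)$. Consequently
\begin{equation}\label{EqLocalExt}
\Ext^1(\lambda,G)=\bigoplus_{x\in D\cap\Supp G}\mathcal Ext^1(\lambda,G)_x.
\end{equation}
Each summand is non-zero, and a surjection of such sheaves $G$ induces a surjection of these groups.

In the same way, $\mathcal Ext^1(\cO_Y\boxtimes\lambda,\cF)=\cF|_{Y\times D}\otimes\lambda^{-1}(D)$ is the only non-zero local Ext sheaf on $Y\times S$. Its support is finite over $Y$, so its direct image $\cV$ on $Y$ has fibres $\Ext^1(\lambda,\cF_y)$. Choose a very ample $\cA\in\Pic(Y)$ such that $\cA\otimes\cV$ is globally generated. A section $e\in H^0(Y,\cA\otimes\cV)$ defines an extension
\begin{equation}\label{EqExtension}
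0\to\cF\to\cE\to\cA^{-1}\boxtimes\lambda\to0
\end{equation}
whose restriction over $y$ has class $e(y)$. For general $e$ the following two properties hold.
\begin{enumerate}[label=(E\arabic*)]
\item For every $(y,Q)\in\cQ$, the image of $e(y)$ in $\Ext^1(\lambda,Q)$ has at least $c$ non-zero components in \eqref{EqLocalExt}.
\item The component $e_1\in H^0(Y,\cA)\otimes\Ext^1(\lambda,\lambda_1)$ of $e$ vanishes nowhere and defines an injective map $Y\to\PP\Ext^1(\lambda,\lambda_1)$.
\end{enumerate}
For (E1), fix $(y,Q)$. The map $H^0(Y,\cA\otimes\cV)\to\Ext^1(\lambda,Q)$ is surjective, and the target has at least $c+q$ summands. If the property fails, at least $q+1$ components vanish. This is a condition of codimension at least $q+1>\dim\cQ$ on $e$. Property (E2) holds because $\dim\Ext^1(\lambda,\lambda_1)\geq2\dim Y+2$, and that many general sections of a very ample line bundle embed $Y$.

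The sheaf $\cE$ is flat over $Y$. Its fibres are pure, with determinant $mH$ and Euler characteristic $\chi$. In particular, $0<\mu(\cE_y)\leq1$.

\textbf{Fourth step: stability.} Let $G\subset\cE_y$ be a non-zero subsheaf whose quotient $Q'$ is non-zero and pure of dimension one. We must show that $\mu(G)<\mu(\cE_y)$, or equivalently that $\mu(Q')>\mu(\cE_y)$. If $G\subset\cF_y$, then $\mu(G)\leq0$ and we are done.

Otherwise $G\to\lambda$ is non-zero, and its cokernel has finite length since $D$ is integral. This cokernel is $Q'/Q$, where $Q$ is the image of $\cF_y$ in $Q'$. So $Q$ is non-zero and pure, and $\deg Q'=\deg Q\leq\ell$. We claim that $\chi(Q')>\ell$.

This is clear if $\chi(Q)>\ell$. If not, then $(y,Q)\in\cQ$. At a point $x$ where $Q_x=Q'_x$, the map $\cF_y\to Q$ extends locally to $\cE_y$, so the image of $e(y)$ in $\mathcal Ext^1(\lambda,Q)_x$ is zero. By (E1), the sheaf $Q'/Q$ is therefore non-zero at $c$ points at least, and
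$$\chi(Q')\geq\chi(Q)+c\geq\chi_0+c=\ell+1.$$
This proves the claim. Hence $\mu(Q')>1\geq\mu(\cE_y)$, and $\cE_y$ is stable for every $y\in Y$.

\textbf{Fifth step: conclusion.} The family $\cE$ defines a morphism $f\colon Y\to M_H(0,mH,\chi)^s$. It lies over the closed immersion
$$i\colon B\to|mH|,\qquad i(b)=i_1(b)+D_1+D,$$
whose general value is a reduced curve. By \eqref{EqMukai} and \eqref{EqExtension},
$$f^*\sigma_M=\theta(\cE)=\theta(\cF^0)\in\CC^*\sigma.$$
This form is everywhere non-degenerate, so $df$ is everywhere injective.

It remains to see that $f$ is injective. The sheaf $\cF'_y$ is the largest subsheaf of $\cE_y$ whose support contains neither $D$ nor $D_1$. So $\cE_y$ determines the quotient $\cE_y/\cF'_y$, which is the extension of $\lambda$ by $\lambda_1$ with class $e_1(y)$. An isomorphism between two such extensions preserves $\lambda_1$ and acts by scalars on $\lambda_1$ and $\lambda$. Thus $\cE_y$ determines $e_1(y)$ up to a scalar, and it determines $y$ by (E2). As $Y$ is projective, $f$ is a closed immersion.
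\end{proof}

\subsection{The subfibration over nodal curves}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}, (a)$\Rightarrow$(d)]
We use the map $\phi\colon Y_U\to P$ of \eqref{EqPhi} and the bundle $E_0$ of \eqref{EqE0}.

\textbf{First step: an auxiliary family of curves.} Let $\Div\to U$ be the scheme of effective divisors in the fibres of $\pi$ whose class lies in $P$. Ample line bundles on abelian varieties have sections and no higher cohomology, so $\Div\to P$ is \'etale locally a projective bundle. Thus $\Div$ is smooth and projective over $U$.

Let $\Gamma\subset\Div$ be a general complete intersection of very ample divisors, of relative dimension one. After shrinking $U$, it is smooth over $U$ with connected fibres. Denote by $u\colon\Gamma\to P$ the projection, and by $R\subset Y_U\times_U\Gamma$ the restriction of the universal divisor.

By the Lefschetz theorem, $H_1(\Gamma_b,\ZZ)\to H_1(P_b,\ZZ)$ is surjective. So $u^*\colon\Pic^0(P_b)\to\Pic^0(\Gamma_b)$ is injective. On $Y_b\times\Gamma_b$, the line bundle $\cO(R)$ is the pullback of a Poincar\'e bundle, up to a line bundle from $\Gamma_b$. Hence the map
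\begin{equation}\label{EqInjective}
Y_b\to\Pic(\Gamma_b),\qquad y\mapsto\cO(R)|_{\{y\}\times\Gamma_b}
\end{equation}
is a translate of the composition of the biduality isomorphism $Y_b\simeq\Pic^0(P_b)$ with $u^*$. In particular it is injective.

Let $E$ be the pullback to $\Gamma\times S$ of the vector bundle $(\phi\times\Id_S)_*E_0$, and let $r\geq2$ be its rank. Write $\psi_j\colon\Gamma\to Y_U$ for the \'etale local lifts of $u$ through $\phi$. Locally $E$ is the direct sum of the pullbacks of $E_0$ by the $\psi_j$, so
\begin{equation}\label{EqFormE}
c_2(E)^*\omega=c_0\sum_j\psi_j^*\sigma.
\end{equation}

\textbf{Second step: curves on $S$.} Replace $E$ with its twist by a high power of an ample line bundle. This does not affect \eqref{EqFormE}. We may then choose a finite-dimensional space of sections of $E$ that generates $1$-jets at any $4n+2$ distinct points simultaneously. Let $\widetilde\cC\subset\Gamma\times S$ be the locus where $r-1$ general sections from this space are dependent. Write $\widetilde C_b$ for its fibres and $C_b$ for their images in $S$. After shrinking $U$, we have the following three properties.

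\smallskip
\noindent(1) \textit{The curve $\widetilde C_b$ is smooth, $C_b$ is nodal, and $\widetilde C_b\to C_b$ is the normalization.}

We count conditions on jets on the threefold $\Gamma_b\times S$. A drop of rank by two has codimension at least $6$, so it does not occur. Thus $\widetilde C_b$ is locally defined by two equations, whose $1$-jets can be prescribed freely. A singular point imposes $4$ conditions and depends on $3$ parameters, and the same holds for a point where the differential of $\widetilde C_b\to S$ vanishes. Three points with the same image in $S$ impose $6$ conditions and depend on $5$ parameters. Two points with the same image and the same tangent direction in $S$ impose $5$ conditions and depend on $4$ parameters. So none of these occurs.

\smallskip
\noindent(2) \textit{The curve $\widetilde C_b$ is connected, and $\Pic^0(\Gamma_b)\to\Pic^0(\widetilde C_b)$ is injective.}

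The ideal $\cI$ of $\widetilde C_b$ in $\Gamma_b\times S$ has the resolution
$$0\to(\det E^\vee)^{\oplus r-1}\to E\otimes\det E^\vee\to\cI\to0.$$
Since $r\geq2$, both bundles become arbitrarily negative twists of fixed bundles as the twist of $E$ grows. Serre duality and Serre vanishing, applied uniformly in $b$ and $\tau\in\Pic^0(\Gamma_b)$, give $H^0(\cI\otimes\tau)=H^1(\cI\otimes\tau)=0$. Therefore $H^0(\widetilde C_b,\tau)=H^0(\Gamma_b,\tau)$. Taking $\tau$ trivial gives the first assertion, and taking $\tau$ non-trivial gives the second. In particular, $\widetilde\cC\to\Gamma$ is finite and flat.

\smallskip
\noindent(3) \textit{We have $C_b\neq C_{b'}$ for $b\neq b'$.}

Put $l=2n+1$. Consider tuples consisting of $b\neq b'$, distinct points $x_1,\dots,x_l\in S$, and points $\gamma_j\in\Gamma_b$, $\gamma'_j\in\Gamma_{b'}$ for $1\leq j\leq l$. They depend on $2n+4l$ parameters. Asking all $(\gamma_j,x_j)$ and $(\gamma_j',x_j)$ to lie on $\widetilde\cC$ imposes $4l$ conditions. So for general sections such tuples form a set of dimension at most $2n$. An equality $C_b=C_{b'}$ would give a set of dimension $l$.

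\smallskip
The curves $C_b$ are thus integral and nodal, and they define an injective morphism $i\colon U\to|L|$ for some $L$. After shrinking $U$, it is a locally closed immersion.

\textbf{Third step: the sheaves.} Let $\widetilde R\subset Y_U\times_U\widetilde\cC$ be the pullback of $R$, and let $\nu\colon Y_U\times_U\widetilde\cC\to Y_U\times S$ be the natural finite map. The sheaf $\cE=\nu_*\cO(\widetilde R)$ is flat over $Y_U$. Its fibres are torsion-free of rank one on integral curves, hence stable. We obtain a morphism $f\colon Y_U\to M_H(0,L,\chi)^s$ over $i$, for some $\chi$.

A line bundle on $\widetilde C_b$ is recovered from its direct image by pulling back and dividing by the torsion. So $f$ is injective, by (2), (3) and the injectivity of \eqref{EqInjective}.

The subsheaf $\nu_*\cO\subset\cE$ is pulled back from $U\times S$. The quotient is supported in codimension $2$, with cycle $\nu_*[\widetilde R]$. Since $[\widetilde\cC]=c_2(E)$, formulas \eqref{EqMukai} and \eqref{EqFormE} give, near a general point,
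$$f^*\sigma_M=\pi^*\beta+c_0\sum z_j^*\sigma,\qquad\text{where}\quad\sum[z_j(y)]=\phi^*u_*R_y$$
and $\beta$ is a $2$-form on $U$. By \eqref{EqNonzero} and the description of \eqref{EqInjective}, the sum of the points of $u_*R_y$ in $P_b$ is a non-constant function of $y\in Y_b$. As $\phi$ is a translate of an isogeny on $Y_b$, the sum of the $z_j(y)$ is non-constant as well. Hence $f^*\sigma_M\neq0$ by Lemma \ref{LemVertical}.

By Lemma \ref{LemNecessary}, $f^*\sigma_M\in\CC^*\sigma$, so $df$ is injective. The map $Y_U\to M\times_{|L|}U$ is proper, injective and unramified, hence a closed immersion.
\end{proof}

\section{Cubic fourfolds: geometric setup}\label{SecCubic}

Let $X\subset\PP^5$ be a smooth cubic fourfold with hyperplane class $h$. Let $A(X)\subset H^4(X,\ZZ)$ be the lattice of Hodge classes, which is positive definite. The cubic is \textit{special} if $\rk A(X)\geq2$. It lies on $\mathscr C_d$ if $A(X)$ has a saturated sublattice of rank $2$ and discriminant $d$ containing $h^2$ \cite{Has}.

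Let $T(X)\subset H^4(X,\QQ)(1)$ be the orthogonal complement of $A(X)$, equipped with the opposite of the intersection form. For a projective K3 surface or hyperk\"ahler manifold, $T(-)$ denotes the transcendental part of $H^2(-,\QQ)$. All these rational Hodge structures are irreducible. A very general $X\in\mathscr C_d$ has $\rk A(X)=2$ and $\End_{\mathrm{Hdg}}T(X)=\QQ$.

We use the following known results.
\begin{enumerate}[label=(R\arabic*)]
\item For every smooth $X$, the fibration $\cJ$ extends to a Lagrangian fibration $\Jbar\to(\PP^5)^\vee$ of a projective hyperk\"ahler manifold \cite[Theorem 1.6]{Sac}.
\item There is a cycle in $\CH^3(\cJ\times X)_\QQ$ that sends a generator of $H^{3,1}(X)$ to the symplectic form of $\cJ$ \cite[\S 1]{LSV}. Its closure therefore induces an isomorphism $T(X)\to T(\Jbar)$.
\item The variety of lines $F(X)$ is of K3$^{[2]}$-type, and the universal line induces a Hodge isometry $T(X)\to T(F(X))$ \cite{BD}.
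\item The cubic $X$ lies on some $\mathscr C_d$ satisfying \eqref{CondTwisted} if and only if its Mukai lattice is Hodge isometric to that of a twisted projective K3 surface $(S,\alpha)$ \cite[Theorem 1.3]{Huy}. In that case there is a rational Hodge isometry $T(S)\simeq T(X)$.
\item Every Hodge isometry between the second rational cohomology groups of two projective manifolds of K3$^{[2]}$-type is algebraic \cite[Theorem 1.1]{Mar}.
\end{enumerate}

\begin{theorem}\label{ThmCubic}
Let $X$ be a smooth cubic fourfold, and let $\Jbar\to(\PP^5)^\vee$ be any compactification as in \textup{(R1)}.
\begin{enumerate}[label=(\roman*)]
\item For a polarized K3 surface $(S,H)$, conditions \textup{(a)--(d)} of Theorem \ref{ThmGeneral} hold for $\Jbar$ if and only if an algebraic cycle on $S\times X$ induces an isomorphism $T(S)\to T(X)$.
\item They hold whenever $T(S)$ and $T(X)$ are Hodge isometric. Such a surface $S$ exists if $X\in\mathscr C_d$ with $d$ satisfying \eqref{CondTwisted}. This includes every $X$ containing a plane and every $X$ with $\rk A(X)\geq4$.
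\item Conversely, if they hold for some $S$, then $X$ is special. If moreover $\End_{\mathrm{Hdg}}T(X)=\QQ$, then $X\in\mathscr C_d$ for some $d$ satisfying \eqref{CondTwisted}.
\end{enumerate}
\end{theorem}

The first theorem of the introduction follows from (ii), using condition (c) with $\chi=1$, and from (iii), using condition (b). For a general cubic containing a plane, the associated double plane satisfies the hypothesis of (ii) by \cite[\S 1]{Voi86}.

\section{Proof of Theorem \ref{ThmCubic}}\label{SecProofCubic}

\subsection{Correspondences}

\begin{lemma}\label{LemTranspose}
There are algebraic correspondences inducing isomorphisms $T(\Jbar)\to T(X)$ and $T(F(X))\to T(X)$.
\end{lemma}

\begin{proof}
Let $V$ be $\Jbar$ or $F(X)$, and let $\xi$ be an ample class on $V$. Let $\zeta\colon H^4(X)\to H^2(V)$ be the correspondence in (R2) or (R3), and let $\eta$ generate $H^{3,1}(X)$. The map $x\mapsto{}^t\zeta(\xi^{\dim V-2}x)$ is algebraic, and
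$$\int_X{}^t\zeta\big(\xi^{\dim V-2}\zeta(\eta)\big)\,\overline\eta=\int_V\xi^{\dim V-2}\,\zeta(\eta)\,\overline{\zeta(\eta)}\neq0.$$
So it is non-zero on $H^{2,0}(V)$. By irreducibility it induces an isomorphism $T(V)\to T(X)$.
\end{proof}

\subsection{Quadratic forms}

Let $\mathsf U$ be the hyperbolic plane and $\Lambda=(\mathsf U^{\oplus4}\oplus E_8(-1)^{\oplus2})\otimes\QQ$. With the sign of the form reversed, the primitive cohomology of $X$ is the orthogonal complement of a copy of $A_2$ in $\Lambda$ (see \cite{Has,Huy}). Let $A_0\subset A(X)$ be the orthogonal complement of $h^2$. Then
$$\Lambda\simeq T(X)\oplus N(X),\qquad N(X)\coloneqq(A_2\oplus A_0(-1))\otimes\QQ.$$
The following computation is well known, compare \cite{Huy}.

\begin{lemma}\label{LemIsotropic}
If $N(X)$ contains a non-zero isotropic vector, then $X\in\mathscr C_d$ for some $d$ satisfying \eqref{CondTwisted}.
\end{lemma}

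\begin{proof}
Since $A_2$ and $A_0$ are positive definite, there is a non-zero $v\in A_0$ with $v^2=2(x^2-xy+y^2)$ for some $x,y\in\QQ$. The saturation of $\ZZ h^2\oplus\ZZ v$ has discriminant $d=3v^2/j^2$, where $j$ is the index. So $d/2$ is a norm from $\QQ(\sqrt{-3})$. The primes $p\equiv2\pmod3$ are inert in this field, so their exponents in $d/2$ are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCubic}]
(i) By irreducibility, $\Jbar$ is related to $S$ if and only if an algebraic cycle induces an isomorphism $T(S)\to T(\Jbar)$. It remains to compose with the correspondences of (R2) and Lemma \ref{LemTranspose}.

(ii) The universal subscheme induces a Hodge isometry $T(S)\to T(S^{[2]})$. By the hypothesis and (R3), there is a Hodge isometry $T(S^{[2]})\to T(F(X))$. By Witt's theorem it extends to an isometry $H^2(S^{[2]},\QQ)\to H^2(F(X),\QQ)$. This extension respects the Hodge structures, because the orthogonal complements are of type $(1,1)$. So it is algebraic by (R5). Together with Lemma \ref{LemTranspose}, this gives algebraic isomorphisms
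$$T(S)\to T(S^{[2]})\to T(F(X))\to T(X),$$
and (i) applies.

The existence of $S$ is (R4). A cubic containing a plane lies on $\mathscr C_8$. If $\rk A(X)\geq4$, then $N(X)$ is indefinite of dimension at least $5$. It is isotropic by Meyer's theorem, and Lemma \ref{LemIsotropic} applies.

(iii) By (i), there is an isomorphism of Hodge structures $T(S)\simeq T(X)$. Hence $\dim T(X)\leq21$. As $b_4(X)=23$, the cubic is special.

Assume that $\End_{\mathrm{Hdg}}T(X)=\QQ$. The two quadratic forms differ by a Hodge endomorphism, so $T(X)$ is isometric to $T(S)$ with its form multiplied by some $t\in\QQ$. Evaluating on $(\omega,\overline\omega)$ shows that $t>0$. Write $\langle t\rangle\otimes-$ for this rescaling.

We have $\langle t\rangle\otimes\Lambda\simeq\Lambda$. Indeed, rescaling preserves $\mathsf U\otimes\QQ$. Moreover, $E_8\otimes\QQ$ is the sum of eight squares, and $\langle t\rangle^{\oplus4}\simeq\langle1\rangle^{\oplus4}$ by the four-square theorem. Since $\Lambda\simeq T(S)\oplus(\mathsf U\oplus\NS(S))_\QQ$, Witt cancellation gives
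$$N(X)\simeq\langle t\rangle\otimes(\mathsf U\oplus\NS(S))_\QQ.$$
This space is isotropic, and we conclude by Lemma \ref{LemIsotropic}.
\end{proof}

\section{Questions and related works}\label{SecQuestions}

\subsection{About Theorem \ref{ThmGeneral}}

The Prym subfibrations of Beauville--Mukai systems studied in \cite{ASF,BCG,Mattei} are components of fixed loci of involutions. Theorem \ref{ThmGeneral} needs no symmetry of the surface, but it gives less control on the curves. In (c), the embedding is defined over all of $B$, and the general curve is reduced but reducible. In (d), the curves are integral and nodal, but the embedding is defined only over an open subset. We have not been able to obtain both properties at once.

\begin{question}
Can the closed embedding in Theorem \ref{ThmGeneral}(c) be chosen so that the general curve $i(b)$ is integral?
\end{question}

\subsection{About Theorem \ref{ThmCubic}}

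Our argument gives no useful bound on $m$. In particular, it says nothing about the specific map to $M_H(0,5H,-10)$ that is the subject of \cite[\S 6.2]{Mattei}.

\begin{question}
For general $X\in\mathscr C_d$, with $d$ satisfying \eqref{CondTwisted}, what is the smallest dimension of a smooth Beauville--Mukai system containing $\Jbar$ as a closed symplectic subfibration?
\end{question}

Parts (ii) and (iii) of Theorem \ref{ThmCubic} decide numerically whether $\Jbar$ embeds in some Beauville--Mukai system, with one exception. This is the case where $\rk A(X)\in\{2,3\}$, the Hodge structure $T(X)$ has non-scalar endomorphisms, and $X$ lies on no divisor satisfying \eqref{CondTwisted}. Criterion (i) still holds there. The Hodge conjecture for $S\times X$ would reduce it to the existence of an isomorphism of Hodge structures $T(S)\simeq T(X)$.

Finally, a proof of the Hodge conjecture for products of K3 surfaces is announced in the preprint \cite{OAI}, which we have not used. Combined with Theorem \ref{ThmCubic}, it would show that, for $X\in\mathscr C_d$ with $d$ satisfying \eqref{CondTwisted}, the possible surfaces $S$ are exactly those for which $T(S)$ and $T(X)$ are isomorphic as Hodge structures.

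\end{document}
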